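\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand*{\limp}{\Rightarrow}
\newcommand*{\A}{\textbf{A}}
\newcommand*{\Luk}{\textbf{\L}}
\newcommand*{\GA}{\textbf{GA}}
\newcommand*{\GL}{\textbf{G\L}}
\newcommand*{\GAs}{\textbf{GA}$_\mathbf{s}$}
\newcommand*{\GLs}{\textbf{G\L}$_\mathbf{s}$}
\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{example}[definition]{Example}
\newtheorem{proposition}[definition]{Proposition}

\title{\textbf{One Short Completeness Proof for the Sequent and Hypersequent Calculi of Abelian and \L ukasiewicz Logics}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
Metcalfe, Olivetti and Gabbay gave cut-free hypersequent calculi and cut-free single sequent calculi for abelian logic \A\ and \L ukasiewicz logic \Luk. We prove all four calculi sound and complete by one short, self-contained argument. It uses no embedding of \Luk\ into \A\ and no labelled or auxiliary calculus, and it quotes no theorem of linear programming. The main new observation is that two consecutive applications of the single sequent rule for implication on the left amount to a cut.
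\end{abstract}

\section{Introduction}

Infinite-valued \L ukasiewicz logic \Luk\ is one of the basic fuzzy logics \cite{hajek}. It is closely tied to abelian logic \A\ \cite{ms}, whose models are the lattice-ordered abelian groups. Cut-free Gentzen systems for these logics were found by Metcalfe, Olivetti and Gabbay \cite{mog02,mog}. Their main result has two parts:
\begin{enumerate}
\item[(I)] the hypersequent calculi \GA\ and \GL\ derive exactly the valid hypersequents of \A\ and \Luk;
\item[(II)] the single sequent calculi \GAs\ and \GLs\ derive exactly the valid sequents of \A\ and \Luk.
\end{enumerate}

The proof in \cite{mog} has several layers. Completeness of \GA\ comes from linear programming duality, and is carried over to \GL\ by a translation and a chain of intermediate calculi. Completeness of \GAs\ is harder. It passes through a labelled calculus, a second labelled calculus with a store of formulae, and an invariant with five clauses. For \GLs\ the translation is used again, and one direction of the argument is only sketched. Later treatments of (I) work directly in \Luk\ \cite{book,fm,wei}. The shortest we know, due to Wei \cite{wei}, quotes a form of Farkas' lemma with both strict and non-strict inequalities. For (II) we know of no proof other than the original one.

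Here the two logics are handled together, and (I) and (II) are both read off a single decomposition of valid hypersequents. For (I) we keep the familiar outline, with one elementary lemma in place of the duality theorem. For (II) the argument is new. The single sequent calculi have no cut rule, but cuts on proper subformulae of an implication on the left turn out to be \emph{derivable} in them. With these cuts, one sequent can follow a hypersequent derivation step by step, so labels and stores are not needed.

Section 2 fixes the semantics and notation. Section 3 proves (I) and Section 4 proves (II). Section 5 compares the argument with earlier work.

\section{Background}

\subsection{\L ukasiewicz Logic and Abelian Logic}

\begin{definition}[Valuations]
Formulae of \A\ are built from variables with $t,\lnot,+,\to,\land,\lor,\limp$. A valuation $v$ for \A\ sends the variables into $I=\mathbb{R}$, interprets $t,\lnot,+,\land,\lor$ as $0,-,+,\min,\max$, and satisfies
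\[ v(A\to B)=v(B)-v(A),\qquad v(A\limp B)=\min(0,v(B)-v(A)). \]
Formulae of \Luk\ are built from variables with $\bot$ and $\limp$. A valuation for \Luk\ sends the variables into $I=[-1,0]$, has $v(\bot)=-1$, and satisfies the same clause for $\limp$.
\end{definition}

Every formula of \Luk\ takes its value in $[-1,0]$. In either logic, the formulae with $v(A)\ge0$ for all $v$ are exactly the theorems of the usual Hilbert system \cite{ms,chang}. As in \cite{mog}, this allows validity to be defined by these two models. We make no other use of it.

\subsection{Sequents and Hypersequents}

\begin{definition}[Sequents, Hypersequents, Validity]
A sequent $\Gamma\vdash\Delta$ is a pair of finite multisets of formulae. A hypersequent $S_1|\ldots|S_n$ is a non-empty finite multiset of sequents, its components. Their values are
\[ v(\Gamma\vdash\Delta)=\sum_{B\in\Delta}v(B)-\sum_{A\in\Gamma}v(A),\qquad
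v(S_1|\ldots|S_n)=\max_i v(S_i). \]
A sequent or hypersequent is valid if its value is non-negative under every valuation.
\end{definition}

This is the notion of validity used in \cite{mog}. We add and reverse sequents by
\[ (\Gamma\vdash\Delta)+(\Gamma'\vdash\Delta')=(\Gamma,\Gamma'\vdash\Delta,\Delta'),\qquad
\overline{\Gamma\vdash\Delta}=(\Delta\vdash\Gamma), \]
so that $v(S+T)=v(S)+v(T)$. We write $nS$ for the sum of $n$ copies of $S$, and $S+H$ for the result of adding $S$ to every component of a hypersequent $H$. A \emph{sum of members} of a family always means a non-empty finite sum, with repetitions allowed.

The \emph{atoms} are the variables and $\bot$. A sequent or hypersequent is \emph{atomic} if all its formulae are atoms. We write $c(S)$ for the number of occurrences of connectives in $S$, counting $t$ but not $\bot$.

\section{Hypersequent Calculi}

\subsection{Hypersequent Calculi for A and \L}

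The rules in this paper are those of \cite{mog}, written in the notation above.\footnote{In the arXiv version of \cite{mog} the conclusion of $(S)$ is misprinted, with $\Delta_2$ in both components. We use the form for which soundness is proved there.} In a rule, the side hypersequent $G$ may be absent.

\begin{definition}[Logical Rules]\label{defrules}
Each entry of the table assigns to a one-formula sequent $F$ a list of $k\le2$ hypersequents $H_1,\ldots,H_k$, separated by ``and''. The rule for $F$ is
\[ \frac{G\,|\,S+H_1\quad\cdots\quad G\,|\,S+H_k}{G\,|\,S+F}. \]
\[
\begin{array}{l|l||l|l}
F & H_i & F & H_i\\ \hline
t\vdash & (\,\vdash\,) & \vdash t & (\,\vdash\,)\\
\lnot A\vdash & (\,\vdash A) & \vdash\lnot A & (A\vdash\,)\\
A+B\vdash & (A,B\vdash\,) & \vdash A+B & (\,\vdash A,B)\\
A\to B\vdash & (B\vdash A) & \vdash A\to B & (A\vdash B)\\
A\land B\vdash & (A\vdash\,)\,|\,(B\vdash\,) & \vdash A\land B & (\,\vdash A)\textnormal{ and }(\,\vdash B)\\
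A\lor B\vdash & (A\vdash\,)\textnormal{ and }(B\vdash\,) & \vdash A\lor B & (\,\vdash A)\,|\,(\,\vdash B)\\
A\limp B\vdash & (\,\vdash\,)\,|\,(B\vdash A) & \vdash A\limp B & (\,\vdash\,)\textnormal{ and }(A\vdash B)
\end{array}
\]
The two rules of the last line are called $(\limp,l)$ and $(\limp,r)$.
\end{definition}

\begin{definition}[GA and G\L]
Both calculi have the axioms $(ID)$ $A\vdash A$ and $(\Lambda)$ $\vdash$, and the structural rules
\[
(EW)\ \frac{G|S}{G|S|T}\qquad
(EC)\ \frac{G|S|S}{G|S}\qquad
(S)\ \frac{G|S+T}{G|S|T}\qquad
(M)\ \frac{G|S\quad G|T}{G|S+T}.
\]
\GA\ has the connectives and logical rules of the first six lines of the table. \GL\ has the logical rules of the last line, together with
\[ (\bot)\ \ \bot\vdash A\qquad\qquad (IW)\ \frac{G|S}{G|S+(A\vdash\,)}. \]
\end{definition}

Every entry of the table satisfies $v(F)=\min_i v(H_i)$. Hence
\begin{equation}\label{eqinv}
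v(G|S+F)=\min_i v(G|S+H_i),
\end{equation}
and the conclusion of a logical rule is valid iff all its premises are.

\begin{theorem}[Soundness of GA and G\L]\label{thmsound}
Every hypersequent derivable in \GA\ or \GL\ is valid in the corresponding logic.
\end{theorem}
\textbf{Proof.} The logical rules are covered by (\ref{eqinv}), and $(S)$ and $(M)$ by $v(S+T)=v(S)+v(T)$. For $(\bot)$ and $(IW)$ use $-1\le v(A)\le0$. The other cases are immediate. $\Box$

\subsection{Completeness}

We treat atomic sequents first, then atomic hypersequents, then all hypersequents.

\begin{proposition}\label{propatom}
Every valid atomic sequent is derivable from the axioms by $(M)$ and, in the case of \Luk, $(IW)$, with no side hypersequents.
\end{proposition}
\textbf{Proof.} Write the sequent as $(\Pi\vdash\Pi)+(\Gamma\vdash\Delta)$, where $\Gamma$ and $\Delta$ share no atom. Then $\Gamma\vdash\Delta$ is valid. In \A, give the variables of $\Gamma$ the value $1$ and all others $-1$. This shows that $\Gamma$ and $\Delta$ are empty. In \Luk, give the variables of $\Gamma$ the value $0$ and all others $-1$. This shows that $\Gamma$ contains at least $|\Delta|$ copies of $\bot$. So our sequent is a sum of axioms and, in \Luk, of sequents $q\vdash$, which follow from $(\Lambda)$ by $(IW)$. Add them up with $(M)$. $\Box$

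\begin{lemma}\label{lemsum}
Let $I$ be $\mathbb{R}$ or $[-1,0]$, and let $K$ be a finite set of affine functions on $I^d$ with integer coefficients. Suppose that at each point of $I^d$ some member of $K$ is non-negative. Then some sum of members of $K$ is non-negative on all of $I^d$.
\end{lemma}
\textbf{Proof.} We use induction on $d$, the case $d=0$ being trivial. Write points as $(x,y)$ with $x\in I$, and call the coefficient of $x$ the \emph{slope}. Form $K'$ by adding to $K$ the function $bf+ag$, of slope $0$, for every $f\in K$ of slope $a>0$ and $g\in K$ of slope $-b<0$.

We claim that for each $y$ some $h\in K'$ is non-negative on all of $I\times\{y\}$. Suppose that no member of $K$ will do. Then the members of slope $0$ are negative on $I\times\{y\}$. So $I=R\cup L$, where $R$ (respectively $L$) is the set of $x\in I$ for which some member of positive (respectively negative) slope is non-negative at $(x,y)$. The set $R$ is a finite union of closed proper final segments of $I$, so it is closed and $R\ne I$. Symmetrically, $L$ is closed and $L\ne I$. As $I$ is connected, there is an $x\in R\cap L$. The corresponding $bf+ag$ is non-negative at $(x,y)$ and has slope $0$, which proves the claim.

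For those $h\in K'$ that are bounded below in $x$, put $h^\flat(y)=\min_{x\in I}h(x,y)$. This is $h(0,y)$ or $h(-1,y)$, according to the slope of $h$, so it is affine with integer coefficients. By the claim, the induction hypothesis applies to these functions and gives $h_1^\flat+\cdots+h_n^\flat\ge0$. Then $h_1+\cdots+h_n\ge0$, and this is a sum of members of $K$. $\Box$

\begin{definition}[Closed Hypersequent]
A hypersequent is closed if it is atomic and some sum of its components is a valid sequent.
\end{definition}

\begin{proposition}[Decomposition]\label{propdec}
Every valid hypersequent $G$ is derivable from closed hypersequents by the rules of Definition \ref{defrules} alone.
\end{proposition}
\textbf{Proof.} We use induction on $\sum_{S\in G}3^{c(S)}$. If $G$ is atomic, the values of its components are affine functions of its variables with integer coefficients, so $G$ is closed by Lemma \ref{lemsum}. Otherwise $G$ is the conclusion of a logical rule, whose premises are valid by (\ref{eqinv}). Each premise replaces one component by at most two components with fewer connectives, so the induction hypothesis applies to it. $\Box$

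\begin{theorem}[Completeness of GA and G\L]\label{thmhyp}
Every valid hypersequent in the language of \GA\ or \GL\ is derivable in that calculus.
\end{theorem}
\textbf{Proof.} By Proposition \ref{propdec} it suffices to derive a closed hypersequent $G$. Let $S_1+\cdots+S_n$ be a valid sum of its components. Derive this sum by Proposition \ref{propatom}, split it into $S_1|\ldots|S_n$ by $(S)$, and obtain $G$ by $(EC)$ and $(EW)$. $\Box$

\section{Unlabelled Single Sequent Calculi}

\subsection{Single Sequent Calculi for A and \L}

Consider the rules of Definition \ref{defrules} for $t,\lnot,+,\to$, together with $(\limp,r)$. In each of them, every $H_i$ is a single sequent $E_i$. With $G$ absent they are therefore sequent rules, leading from the $S+E_i$ to $S+F$. We call them the \emph{common rules}.

\begin{definition}[GA$_\mathbf{s}$ and G\L$_\mathbf{s}$]
The language of \GAs\ is $t,\lnot,+,\to,\limp$, where $A\land B$ abbreviates $A+(A\limp B)$ and $A\lor B$ abbreviates $(B\limp A)\to A$. The language of \GLs\ is $\bot,\limp$. Both calculi have the axioms $(ID)$ and $(\Lambda)$, the common rules for their language, and
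\[
(M)\ \frac{S\quad T}{S+T}\qquad\quad
(C)\ \frac{nS}{S}\ \ (n>0)\qquad\quad
(W)\ \frac{S}{S+(X\vdash\,)}
\]
\[
(\limp,l)_s\ \frac{\Gamma,B,B\limp A\vdash\Delta,A}{\Gamma,A\limp B\vdash\Delta}.
\]
In \GAs\ the formula $X$ in $(W)$ must have the form $A\limp B$. In \GLs\ it is arbitrary, and $(\bot)$ is a further axiom.
\end{definition}

\begin{theorem}[Soundness of GA$_\mathbf{s}$ and G\L$_\mathbf{s}$]
Every sequent derivable in \GAs\ or \GLs\ is valid in the corresponding logic.
\end{theorem}
\textbf{Proof.} For $(C)$ use $v(nS)=nv(S)$, and for $(W)$ use $v(X)\le0$. The premise and conclusion of $(\limp,l)_s$ have equal values, since $\min(0,b-a)=b-a+\min(0,a-b)$. The other cases are as in Theorem \ref{thmsound}. $\Box$

\subsection{Completeness}

Fix one of the two calculi, and let ``derivable'' refer to it. Every sequent $\Pi\vdash\Pi$ is derivable by $(\Lambda)$, $(ID)$ and $(M)$. In particular, so is every $S+\overline{S}$.

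\begin{proposition}\label{propback}
For each common rule, the sequents $E_i+\overline{F}$ are derivable. In particular $A\limp B\vdash$ and $A\limp B,A\vdash B$ are derivable.
\end{proposition}
\textbf{Proof.} For $t,\lnot,+,\to$, the rule for $\overline{F}$ leads from $E_1+\overline{E_1}$ to $E_1+\overline{F}$. For $(\limp,r)$ the sequents in question are the two named in the statement. The first follows from $(\Lambda)$ by $(W)$. The second follows from $A,B\vdash A,B$ by $(W)$ and $(\limp,l)_s$. $\Box$

\medskip
The key step is to apply $(\limp,l)_s$ twice in succession:
\begin{equation}\label{eqtwice}
\dfrac{\dfrac{\Gamma,A\limp B,A,B\vdash\Delta,A,B}{\Gamma,B,B\limp A\vdash\Delta,A}}{\Gamma,A\limp B\vdash\Delta}
\end{equation}
Thus, when $A\limp B$ is on the left, $A$ and $B$ can be cancelled from both sides. This extends to all their subformulae.

\begin{proposition}[Analytic Cancellation]\label{propcan}
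Let $T$ have $A\limp B$ on its left, and let $C$ be a subformula of $A$ or of $B$. If $T+(C\vdash C)$ is derivable, then so is $T$.
\end{proposition}
\textbf{Proof.} Suppose $T+(C\vdash C)$ is derivable. Let $C'$ be any formula having $C$ as an immediate subformula, and let $\Pi$ be the multiset of immediate subformulae of $C'$. Then $T+(\Pi\vdash\Pi)$ is derivable by $(M)$, and from it we obtain $T+(C'\vdash C')$ as follows. If the main connective of $C'$ is $\lnot$, $+$ or $\to$, apply its left and right rules. If it is $\limp$, add $C'\vdash C'$ by $(M)$ and remove $\Pi\vdash\Pi$ by (\ref{eqtwice}).

Repeating this step, we climb from $C$ to $A$ or $B$. Now $(M)$ gives $T+(A,B\vdash A,B)$, and (\ref{eqtwice}) gives $T$. $\Box$

\begin{example}
The characteristic axiom of \Luk\ leads to the sequent $T=(C\limp q,\ q\limp p\vdash p)$, where $C=p\limp q$. By Proposition \ref{propcan} and $(\limp,r)$, it suffices to derive $T+(C\vdash\,)$ and $T+(C,p\vdash q)$. For the first we may also add $q\vdash q$, which gives $(C\limp q,C\vdash q)+(q\limp p,q\vdash p)$. The second is $(C\limp q,C\vdash q)+(p\vdash p)+(q\limp p\vdash\,)$. Each summand is an axiom or is derivable by Proposition \ref{propback}.
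\end{example}

Write $S\preceq T$ if $T=S+D$ for some derivable sequent $D$. This relation is reflexive by $(\Lambda)$ and transitive by $(M)$. We shall represent a hypersequent by any sequent lying above all its components.

\begin{theorem}[Completeness of GA$_\mathbf{s}$ and G\L$_\mathbf{s}$]\label{thmseq}
Every valid sequent $S_0$ in the language of \GAs\ or \GLs\ is derivable in that calculus.
\end{theorem}
\textbf{Proof.} Read backwards, the common rules preserve validity and remove connectives. So we may assume that $S_0$ contains only atoms and, on its left, formulae $A\limp B$. Take a derivation of $S_0$ from closed hypersequents, as in Proposition \ref{propdec}. We show, from the leaves down, that each hypersequent $G$ in it has the following property:
\begin{quote}
If $S_0\preceq T$ and $S\preceq T$ for every component $S$ of $G$, then $T$ is derivable.
\end{quote}
The theorem is the case $G=T=S_0$. Let $T$ satisfy the hypothesis for $G$.
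\begin{itemize}
\item \emph{$G$ is closed.} Let $S_1+\cdots+S_n$ be a valid sum of its components. This sum is derivable by Proposition \ref{propatom}. We have $T=S_i+D_i$ with each $D_i$ derivable. So $nT=\sum_iS_i+\sum_iD_i$ is derivable by $(M)$, and $T$ follows by $(C)$.

\item \emph{$G=G'\,|\,S+(A\limp B\vdash\,)$ comes from $G'\,|\,S\,|\,S+(B\vdash A)$ by $(\limp,l)$.} Write $T=S+(A\limp B\vdash\,)+D$ with $D$ derivable, and put
\[ T'=T+(A,B\vdash A,B)=S+(B\vdash A)+(A\limp B,A\vdash B)+D. \]
Then $T\preceq T'$. Proposition \ref{propback} gives $S\preceq T$ and $S+(B\vdash A)\preceq T'$. So $T'$ lies above $S_0$ and every component of the premise, and is derivable by the induction hypothesis. Now $T$ follows by (\ref{eqtwice}).

\item \emph{$G=G'\,|\,S+F$ comes from the $G'\,|\,S+E_i$ by the hypersequent form of a common rule.} Write $T=S+F+D$ with $D$ derivable, and put
\[ T_i=T+(E_i+\overline{F})=S+E_i+(F+\overline{F})+D. \]
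Then $T\preceq T_i$ by Proposition \ref{propback}, and $S+E_i\preceq T_i$. So each $T_i$ is derivable by the induction hypothesis. The same common rule, with context $T+\overline{F}$, now derives $T+\overline{F}+F=T+(C\vdash C)$, where $C$ is the formula of $F$.

No common rule applies to $S_0$, so this occurrence of $C$ is not inherited unchanged from $S_0$. Since logical rules only pass to subformulae, $C$ is a proper subformula of some $A\limp B$ on the left of $S_0$. As $S_0\preceq T$, that formula is also on the left of $T$. Hence $T$ is derivable by Proposition \ref{propcan}. $\Box$
\end{itemize}

\section{Discussion}

We have proved (I) and (II) in full: for arbitrary hypersequents and sequents, in both logics, and for the original rules. The cancellations used in Section 4 are abbreviations for applications of those rules, so the resulting derivations are cut-free. The embeddings, the terminating and labelled calculi, and the complexity bounds of \cite{mog} are separate results, which we neither use nor reprove.

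For (I) taken alone, the gain over the shortest earlier proofs is modest. The plan of decomposing by invertible rules and then adding up atomic components is due to Metcalfe, Olivetti and Gabbay \cite{mog}. Proposition \ref{propatom} is standard, and for \Luk\ it is Lemma 3.1 of \cite{wei}. Lemma \ref{lemsum} is a classical theorem of the alternative, and its proof is a form of Fourier--Motzkin elimination \cite{schrijver}. Eliminating variables from atomic hypersequents is also the idea behind the terminating calculi of \cite{mog} and the treatment in \cite{book}. What Section 3 adds is economy. One connectedness argument serves both $\mathbb{R}$ and $[-1,0]$, so that no translation, matrix formulation or outside theorem is needed.

The substantial gain is in (II). Two labelled calculi, their metatheory and the translation are replaced by the two inferences in (\ref{eqtwice}), two short propositions and an induction with three cases. Some ingredients have precedents. The splitting $T=S+D$ is a simplified form of the three-way splitting in Section 7 of \cite{mog}, and Proposition \ref{propback} has a counterpart there. That paper also notes that cancellation and cut are interderivable, and their elimination from hypersequent derivations is studied in \cite{cm,lm}. Analytic cut goes back to Smullyan \cite{smullyan}. Ciabattoni, Lang and Ramanayake \cite{clr} replace hypersequents by sequents with restricted cuts for other families of logics.

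As far as we know, Proposition \ref{propcan} and its use in Theorem \ref{thmseq} are new. They also explain why the unusual rule $(\limp,l)_s$ is enough for completeness: it supplies the cuts that a single sequent needs in order to do the work of a hypersequent.

\end{document}
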